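\documentclass{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Radial stable solutions of symmetric systems]{A short proof of rigidity for radial stable solutions of symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider radial stable solutions $u:\R^n\to\R^m$ of
$$-\Delta u=H(u),$$
where $H\in C^1$ has a symmetric Jacobian. A sum of Wronskians, divided by $r^{2\sqrt{n-1}}$, turns out to be nondecreasing in $r$. This gives a short common proof of Fazly's Liouville and regularity theorems with critical dimension ten, without an integral stability inequality or specially chosen test functions. The regularity theorem is obtained for every $m$. The Liouville theorem is obtained for $m\le2$, and for every $m$ under the monotonicity of the components that its original proof uses tacitly. A counterexample shows that this hypothesis cannot be removed when $m\ge3$.
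\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{main}
-\Delta u=H(u)\quad\text{in }\R^n,
\end{equation}
where $n\ge2$, $u=(u_1,\dots,u_m)$ is of class $C^2$ and $H\in C^1(\R^m;\R^m)$. Following \cite{F}, the system is called \emph{symmetric} when the matrix $A$ with entries $A_{ij}=\partial_jH_i(u)$ is symmetric. Radial functions are written as functions of $r=|x|$, a prime denotes $d/dr$, and
$$a=\sqrt{n-1},\qquad \beta=2-\frac n2+\sqrt{n-1}.$$
The exponent $\beta$ is positive for $n<10$, zero for $n=10$ and negative for $n>10$.

\begin{dfn}\label{stable}
A solution $u$ of \eqref{main} is \emph{stable} if $A_{ij}\ge0$ for $i\ne j$ and there are positive functions $\zeta_1,\dots,\zeta_m$ such that
\begin{equation}\label{lin}
-\Delta\zeta_i=\sum_{j=1}^mA_{ij}\zeta_j,\qquad i=1,\dots,m.
\end{equation}
\end{dfn}

In \cite{F} the sign condition is printed as $A_{ij}A_{ji}\ge0$, but the proof of Lemma 2.1 there uses $A_{ij}\ge0$. The printed condition is not enough. If $w$ is the bounded radial solution of $-\Delta w=w$ with $w(0)=1$, then $u=(w,-w)$ solves the symmetric system with $H(u)=\frac12(u_1-u_2,u_2-u_1)$ in every dimension, and $\zeta=(1,1)$ solves \eqref{lin}. One may also let each $\zeta_i$ have either sign and require $A_{ij}\zeta_i\zeta_j\ge0$ for $i\ne j$; compare \cite{FG,F2}. This reduces to Definition \ref{stable} on changing the signs of some $u_i$.

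For $m=1$, Cabr\'e and Capella \cite{CC1} proved, under a nondegeneracy condition, that bounded radial stable solutions are constant when $n\le10$. Villegas \cite{V1} removed that condition and found the sharp lower bounds $r^\beta$ and $\log r$. The matching upper bounds in the unit ball are in \cite{CC2,V2}. For nonradial solutions with a nonnegative nonlinearity, see \cite{CFRS}.

For systems, Cowan and Fazly \cite{CF} treated a class of gradient systems with two components in a ball. Fazly then stated the lower bounds \cite[Theorem 3.4]{F} and the upper bounds \cite[Theorem 4.1]{F} for all symmetric systems. These two theorems are our concern; we do not discuss the nonradial results of \cite{F}.

The proofs of these bounds that we know, including those in \cite{V2,V3,F}, follow one scheme. Stability is written as an integral inequality. A second integral inequality, in which $H$ no longer appears, is deduced from it. Then a test function is assembled from several pieces. For the lower bound this function depends on $u$, through the reciprocal of $|u'|^2$. The upper bound needs another one, and a third when $n=2$.

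We replace this scheme by the differentiation of one function $Q(r)$. The inequality between the arithmetic and geometric means gives $rQ'\ge2a|Q|$. Integrating this outwards yields the Liouville theorem, and integrating it inwards yields the regularity theorem.

The tools are classical. The formula for $Q'$ is an identity of Picone--Riccati type, and may be viewed as a pointwise form of the integral inequality of \cite{CC1}. The quotient of a derivative of $u$ by $\zeta$ comes from the work on De Giorgi's conjecture that followed \cite{BCN}, and the symmetrization of the coupling terms is that of \cite{FG} and \cite[Section 3.1]{F}. The closing use of H\"older's inequality and dyadic sums is due to Villegas. He also used a growth condition $r\Phi'\ge2a\Phi$ in the converse direction, to construct stable solutions \cite[Section 3]{V2}. Froese \cite{Fr} used a Riccati equation to prove a linear radial Liouville theorem.

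One statement has to be corrected: \emph{Theorem 3.4 of \cite{F} is false for $m\ge3$}, even for nonconstant solutions that are stable in the sense of Definition \ref{stable}. Its proof replaces $\int_r^{2r}|u_i'|$ by $|u_i(2r)-u_i(r)|$, which presupposes that each $u_i$ is monotone. We prove all its conclusions for every $m$ under this hypothesis, and without it for $m\le2$. The underlying bound on the length of the curve $r\mapsto u(r)$ holds with no restriction, and so does \cite[Theorem 4.1]{F}.

Section \ref{sflux} introduces $Q$. Sections \ref{sliou} and \ref{sreg} contain the Liouville and regularity theorems. Section \ref{sex}, which is not used in their proofs, gives the counterexample.

\section{The flux of a symmetric system}\label{sflux}

Let $u$ be a radial stable solution of a symmetric system. Since $A$ is radial, we may average $\zeta$ over spheres and assume that it is radial too. Put
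$$\sigma_i=\frac{u_i'}{\zeta_i},\qquad z_i=\zeta_i\sigma_i',\qquad Q=r^{n-1}\,u'\cdot z=\sum_{i=1}^m r^{n-1}\zeta_i^2\sigma_i\sigma_i' .$$
We call $Q$ the \emph{flux}.

\begin{lemma}\label{flux}
For $r>0$ we have
\begin{equation}\label{key}
Q'\ge r^{n-1}\Big(\frac{a^2}{r^2}|u'|^2+|z|^2\Big).
\end{equation}
Consequently,
\begin{equation}\label{mono}
rQ'\ge2a|Q|,
\end{equation}
and on every interval $I$ on which $Q$ has no zero,
\begin{equation}\label{cap}
\int_I\frac{dr}{r^{n-1}|u'|^2}\le\frac1{\inf_I|Q|}.
\end{equation}
\end{lemma}

\begin{proof}
The radial equation shows that $u\in C^3(0,\infty)$, and its derivative is $-\Delta u'+a^2r^{-2}u'=Au'$. Together with \eqref{lin}, this gives for the Wronskian $\zeta_i^2\sigma_i'=\zeta_iu_i''-\zeta_i'u_i'$ the equation
\begin{equation}\label{sigma}
r^{1-n}\big(r^{n-1}\zeta_i^2\sigma_i'\big)'=\frac{a^2}{r^2}\zeta_i^2\sigma_i+\sum_{j}A_{ij}\zeta_i\zeta_j(\sigma_i-\sigma_j).
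\end{equation}
Multiply by $\sigma_i$ and sum over $i$. Since $A$ is symmetric,
$$r^{1-n}Q'=|z|^2+\frac{a^2}{r^2}|u'|^2+\sum_{i<j}A_{ij}\zeta_i\zeta_j(\sigma_i-\sigma_j)^2 ,$$
which proves \eqref{key}. The right side of \eqref{key} is at least $2ar^{n-2}|u'||z|$, and this is \eqref{mono}. Finally, $Q^2\le r^{2n-2}|u'|^2|z|^2\le r^{n-1}|u'|^2Q'$, so the integrand in \eqref{cap} is at most $(-1/Q)'$.
\end{proof}

\section{Liouville theorems for symmetric systems}\label{sliou}

In this section $c$ denotes positive constants that do not depend on $r$. As in \cite{F}, they may depend on $u$.

\begin{thm}\label{liou}
Let $n\ge2$, $m\ge1$, and let $u$ be a nonconstant radial stable solution of the symmetric system \eqref{main}. Then
\begin{equation}\label{length}
\int_r^{2r}|u'|\ge c\,r^\beta\qquad\text{for all }r\ge1 .
\end{equation}
Suppose also that each $u_i$ is monotone on $[r_*,\infty)$, for some $r_*\ge1$. Then for all large $r$,
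\begin{equation}\label{lower}
\sum_{i=1}^m|u_i(r)|\ge c\begin{cases}r^\beta&\text{if }n\ne10,\\ \log r&\text{if }n=10.\end{cases}
\end{equation}
If moreover $u$ is bounded, then $n>10$, the limit $u^\infty=\lim_{r\to\infty}u(r)$ exists, and
\begin{equation}\label{limit}
\sum_{i=1}^m|u_i(r)-u_i^\infty|\ge c\,r^\beta\qquad\text{for all }r\ge r_* .
\end{equation}
\end{thm}

\begin{proof}
By uniqueness for the radial equation, $u'$ does not vanish identically on $(0,1)$. Since $Q(0^+)=0$, \eqref{key} gives $Q(1)>0$. Hence $Q(r)\ge Q(1)r^{2a}$ for $r\ge1$, by \eqref{mono}. H\"older's inequality and \eqref{cap} now yield
$$r^3\le\Big(\int_r^{2r}|u'|\Big)^2\int_r^{2r}\frac1{|u'|^2}\le\Big(\int_r^{2r}|u'|\Big)^2\,\frac{(2r)^{n-1}}{Q(1)\,r^{2a}},$$
which is \eqref{length}.

If the components are monotone on $[r_*,\infty)$, then
$$\sum_i|u_i(t)-u_i(s)|\ge\int_s^t|u'|\qquad\text{for }r_*\le s<t.$$
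Take $s=r_*$ and $t=r\ge2r_*$. By \eqref{length} the right side is at least $c(r/2)^\beta$, and for $n=10$ it is at least $c\lfloor\log_2(r/r_*)\rfloor$. This proves \eqref{lower} for $n\le10$, and shows that a bounded $u$ requires $n>10$. Taking $s=r$ and $t\to\infty$ gives \eqref{limit}. Lastly, for $n>10$ the sum $\sum_i|u_i|$ has a limit in $[0,\infty]$. If the limit is zero, \eqref{lower} is \eqref{limit}. Otherwise \eqref{lower} holds because $\beta<0$.
\end{proof}

With $r_*=1$ these are the conclusions of \cite[Theorem 3.4]{F}. For one or two components the extra hypothesis is not needed.

\begin{thm}\label{two}
Let $n\ge2$ and $m\le2$. Every nonconstant radial stable solution of the symmetric system \eqref{main} satisfies \eqref{lower}. If it is bounded, then $n>10$, the limit $u^\infty$ exists, and \eqref{limit} holds for all $r\ge1$.
\end{thm}

\begin{proof}
We have $\sigma(0)=0$. A positive maximum of $\sigma_i(r)$ over $1\le i\le m$ and $0\le r\le R$ can only occur at $r=R$, since at an interior point the left side of \eqref{sigma} would be nonpositive and the right side positive. So the radii at which $u'$ has a positive component form an interval $(r_+,\infty)$, possibly empty. Likewise, those at which it has a negative component form an interval $(r_-,\infty)$. Replacing $u$ by $-u$ if necessary, assume $r_+\le r_-$.

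If $r_-=\infty$, Theorem \ref{liou} applies with $r_*=1$. Otherwise $m=2$, and by continuity we may label the components so that $u_1'>0>u_2'$ on $(r_-,\infty)$. Theorem \ref{liou} then applies with $r_*=\max\{1,r_-\}$. Since $u_1'\ge0$ on $[0,r_-]$, in the bounded case we have $u_1<u_1^\infty$ everywhere. Thus \eqref{limit} extends to the compact interval $[1,r_*]$ with a smaller $c$.
\end{proof}

\section{Regularity results for symmetric systems}\label{sreg}

We turn to radial solutions $u\in H^1(B_1)$ of the symmetric system
\begin{equation}\label{ball}
-\Delta u_i=\lambda_iH_i(u)\quad\text{in }B_1\setminus\{0\},\qquad\lambda_i>0 .
\end{equation}
No boundary condition is needed. The functions $u_i/\sqrt{\lambda_i}$ solve a system with the symmetric Jacobian $(\sqrt{\lambda_i\lambda_j}\,A_{ij})$, so in definitions and proofs we take $\lambda_i=1$.

In \cite{F}, stability in a ball is expressed through the first eigenvalue of $-\Delta-A$. This can be read in two ways, and we call $u$ stable if either of the following holds.
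\begin{itemize}
\item[(S1)] $A_{ij}\ge0$ for $i\neq j$, and $-\Delta\zeta=A\zeta+\nu\zeta$ in $B_1\setminus\{0\}$ for some $\nu\ge0$ and some $\zeta$ with positive components.
\item[(S2)] $\int(|\nabla\phi|^2-A\phi\cdot\phi)\ge0$ for all $\phi\in C_c^\infty(B_1\setminus\{0\};\R^m)$.
\end{itemize}

\begin{lemma}\label{fluxball}
In both cases there is a $C^1$ function $z$ on $(0,3/4)$ such that $Q=r^{n-1}u'\cdot z$ satisfies \eqref{key}, and hence also \eqref{mono} and \eqref{cap}.
\end{lemma}

\begin{proof}
Under (S1) the proof of Lemma \ref{flux} applies, and $Q'$ gains the term $\nu r^{n-1}|u'|^2$.

Under (S2) we use Jacobi's classical construction. Let $Z(r)$ be the matrix solution of $-\Delta Z=AZ$ with $Z(3/4)=0$ and $Z'(3/4)=\mathrm{Id}$. Suppose $Z(s)\xi=0$ for some $0<s<3/4$. The function equal to $Z\xi$ on $[s,3/4]$ and to zero elsewhere makes the form in (S2) vanish. It therefore solves the linear system and is $C^1$, which forces $\xi=0$. So $S=Z'Z^{-1}$ is defined on $(0,3/4)$. It is symmetric, because $r^{n-1}(Z^TZ'-Z'^TZ)$ is constant, and it satisfies $S'+\frac{n-1}rS+S^2+A=0$. For $z=u''-Su'$ we obtain $r^{1-n}(r^{n-1}z)'=a^2r^{-2}u'-Sz$, and \eqref{key} follows with equality.
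\end{proof}

\begin{thm}\label{reg}
Let $n\ge2$, $m\ge1$, and let $u\in H^1(B_1)$ be a radial stable solution of the symmetric system \eqref{ball}. Then for $0<r\le1$,
$$\sum_{i=1}^m\frac{|u_i(r)|}{\sqrt{\lambda_i}}\le C_{n,m}\sum_{i=1}^m\frac{\|u_i\|_{H^1(B_1\setminus\overline{B_{1/2}})}}{\sqrt{\lambda_i}}\cdot
\begin{cases}1&\text{if }n<10,\\ 1+|\log r|&\text{if }n=10,\\ r^\beta&\text{if }n>10,\end{cases}$$
where $C_{n,m}$ depends only on $n$ and $m$.
\end{thm}

\begin{proof}
By \eqref{cap} and the Cauchy--Schwarz inequality, every interval $I\subset(0,3/4)$ satisfies
\begin{equation}\label{inf}
|I|^2\inf_I|Q|\le\int_It^{n-1}|u'|^2\,dt .
\end{equation}
Since $a\ge1$, \eqref{mono} shows that $Q$ and $r^2Q$ are nondecreasing. If $Q(r_0)<0$, then \eqref{inf} with $I=(0,r)$ gives $r_0^2|Q(r_0)|\le r^2|Q(r)|\le\int_0^rt^{n-1}|u'|^2dt$ for all $r<r_0$. This contradicts $u\in H^1(B_1)$. Hence $Q\ge0$.

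Let $E=\|u\|_{H^1(B_1\setminus\overline{B_{1/2}})}$. For $r\le1/2$, we use \eqref{key}, then \eqref{mono}, then \eqref{inf} with $I=(1/2,3/4)$:
$$a^2\int_0^rt^{n-3}|u'|^2\,dt\le Q(r)\le(2r)^{2a}Q(1/2)\le CE^2r^{2a}.$$
By the Cauchy--Schwarz inequality, $\int_{r/2}^r|u'|\le CEr^\beta$. The one-dimensional Sobolev inequality gives $|u|\le CE$ on $[1/2,1]$. Therefore
$$|u(r)|\le CE\Big(1+\sum_{k\ge1,\ 2^{-k}>r}2^{-k\beta}\Big),$$
and the three estimates follow according to the sign of $\beta$.
\end{proof}

\section{A counterexample for three components}\label{sex}

By \eqref{length}, the curve $r\mapsto u(r)$ has infinite length when $n\le10$. With three components it can still remain bounded, by spiralling towards a closed curve.

\begin{thm}\label{ex}
Let $n\in\{9,10\}$ and $m\ge3$. There is $F\in C^2(\R^m)$ such that \eqref{main} with $H=\nabla F$ has a bounded nonconstant radial solution that is stable in the sense of Definition \ref{stable}.
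\end{thm}

\begin{proof}
We may take $m=3$, since further components can be set to zero. For a vector $p$, write $p=p^+-p^-$ with positive and negative parts taken componentwise, and let $\mathbf 1=(1,1,1)$. Put $\delta=0.33$ and $b=\frac n2-2+\delta$. Then $\delta<1/3$ and $b>a$; for $n=9$ the latter reads $2.83>\sqrt8$. Fix $\varepsilon>0$ with $(1-\varepsilon)b>(1+\varepsilon)a$. A dot denotes $d/ds$.

\smallskip
\emph{Step 1: a closed curve.} Let $p_i(s)=\cos(s-2\pi i/3)$. The components of $p^+/|p^+|-p^-/|p^-|$ have the form $g(s-2\pi i/3)$, where $g$ is even, $g(s+\pi)=-g(s)$, and $g$ has the sign of $\cos s$. Since $|p^+|=|p^-|$ wherever a component of $p$ vanishes, $g$ is $C^1$ with simple zeros. Replace $g$ by its convolution with a narrow even mollifier, which preserves these properties, and set
$$\gamma_i(s)=\int_0^{s-2\pi i/3}g .$$
This is a strictly increasing function of $\sin(s-2\pi i/3)$. So $\gamma$ parametrizes a smooth embedded closed curve $\Gamma$, and we may assume $\big||\dot\gamma^\pm|-1\big|<\varepsilon/2$. The zeros of the components of $\dot\gamma$ are the points of $\frac\pi6+\frac\pi3\mathbb Z$, and just one component vanishes at each. As $\dot\gamma$ is never parallel to $\mathbf 1$, the map $(s,y)\mapsto\gamma(s)+y\mathbf 1$ is bi-Lipschitz on $(\R/2\pi\mathbb Z)\times[0,y_0]$ for some $y_0>0$.

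\smallskip
\emph{Step 2: the solution.} For a large $T\in2\pi\mathbb N$ we take
$$u(r)=U(s(r)),\qquad s(r)=T-1+(1+r^2)^{\delta/2},$$
with $U:[T,\infty)\to\R^3$ to be defined. The profile $s$ is that of the scalar examples in \cite{V1}. We have
\begin{equation}\label{third}
(\Delta u_i)'=s'^3\big(U_i^{(3)}+\kappa\ddot U_i\big)+(\Delta s)'\dot U_i,\qquad\kappa=\frac{2s''+\Delta s}{s'^2}.
\end{equation}
As a function of $s-T$, the coefficient $\kappa$ is independent of $T$, and $\kappa,\dot\kappa$ are bounded for $s-T\ge1/4$.

Start from $U=\gamma+s^{-1}\mathbf 1$, and fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. At each zero $\tau$ of $\dot U_i$, add to $U_i$ the term $\alpha_\tau(s-\tau)^3\chi(\tau(s-\tau))$, with $\alpha_\tau=O(1)$ chosen so that $U_i^{(3)}+\kappa\ddot U_i$ vanishes at $\tau$. The resulting bounded function satisfies, uniformly in $T$,
\begin{gather*}
U=\gamma+s^{-1}\mathbf 1+O(s^{-3}),\qquad|\dot U-\dot\gamma|+|\ddot U-\ddot\gamma|=O(s^{-1}),\\
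U^{(3)}=O(1),\qquad U^{(4)}=O(s).
\end{gather*}
Fix $T$ large. Then the added terms do not change the zeros of $\dot U_i$, these zeros are uniformly simple, and $\big||\dot U^\pm|-1\big|<\varepsilon$. The bi-Lipschitz property in Step 1 gives, for $T\le s<t$,
\begin{equation}\label{sep}
|U(s)-U(t)|\ge c\begin{cases}t-s&\text{if }t\le s+1,\\ s^{-2}&\text{if }t>s+1.\end{cases}
\end{equation}
The bracket in \eqref{third} vanishes at the zeros of $\dot U_i$, and its $s$-derivative is $O(s)$ for $s\ge T+1/4$. Also, $u$ is a smooth function of $r^2$ and $\dot U_i(T)\neq0$. Hence $q_i=-(\Delta u_i)'/u_i'$ extends continuously to $[0,\infty)$, and $|q_i|\le C(1+r)^{3\delta-2}$.

Let $\Pi$ be the orthogonal projection onto the span of $\dot U^+$ and $\dot U^-$. These vectors are nonnegative and have disjoint supports. Thus $\Pi$ is Lipschitz in $s$, its entries are nonnegative, and $\Pi_{ij}>0$ where $\dot U_i\dot U_j>0$. With a constant $M>0$ to be chosen in Step 4, define
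$$A=\operatorname{diag}(q_i)-M(1+r)^{6\delta-2}(\mathrm{Id}-\Pi).$$
This matrix is continuous and symmetric, tends to zero at infinity, and satisfies $Au'=-(\Delta u)'$. Each off-diagonal entry is nonnegative, and is positive somewhere.

\smallskip
\emph{Step 3: the nonlinearity.} Whitney's extension theorem \cite{W} states the following. Let $f,h,A$ be continuous on a compact set $X\subset\R^3$, with values in the scalars, vectors and symmetric matrices respectively. Suppose that, uniformly for $x,y\in X$ as $d=x-y\to0$,
\begin{equation}\label{whit}
\begin{gathered}
h(x)-h(y)-A(y)d=o(|d|),\\
f(x)-f(y)-h(y)\cdot d-\tfrac12A(y)d\cdot d=o(|d|^2).
\end{gathered}
\end{equation}
Then there is $F\in C^2(\R^3)$ with $(F,\nabla F,D^2F)=(f,h,A)$ on $X$.

Take $X=U([T,\infty))\cup\Gamma$. On $\Gamma$ let $f,h,A$ vanish. At the point $u(r)$ prescribe $A(r)$ and
$$h=-\Delta u,\qquad f=-\frac12|u'|^2+(n-1)\int_r^\infty\frac{|u'|^2}t\,dt .$$
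Then $\dot f=h\cdot\dot U$ and $\dot h=A\dot U$. Since $\delta<1/3$, we have $|f|+|h|=O(r^{2\delta-2})=o(s^{-4})$ at infinity.

For points $U(s),U(t)$ with $|s-t|\le1$, \eqref{whit} follows by integration along the curve, using \eqref{sep} and the uniform continuity of $A$ in $s$. For two points of $\Gamma$ it is trivial. In the remaining case one point is $U(s)$, and the other is $U(t)$ with $t>s+1$ or lies on $\Gamma$. Then $|d|\ge cs^{-2}$ by \eqref{sep}. So $s\to\infty$ as $d\to0$, and at both points $A=o(1)$ and $|f|+|h|=o(|d|^2)$. This proves \eqref{whit}. With $H=\nabla F$ we have $-\Delta u=H(u)$ and $DH(u)=A$.

\smallskip
\emph{Step 4: the second variation.} Put $d\mu=r^{n-1}dr$, $v=u'$ and
$$B(\phi,\xi)=\int_0^\infty\Big(\phi'\cdot\xi'-\sum_iq_i\phi_i\xi_i\Big)d\mu .$$
Write a Lipschitz function $\phi$ with compact support in $(0,\infty)$ as $\phi=\eta_+v^++\eta_-v^-+\psi$, where $\psi=(\mathrm{Id}-\Pi)\phi$. We claim that for large $M$,
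\begin{equation}\label{form}
\int(|\phi'|^2-A\phi\cdot\phi)\,d\mu=B(\phi,\phi)+M\int(1+r)^{6\delta-2}|\psi|^2d\mu\ge0 .
\end{equation}
The constants below do not depend on $M$ or $\phi$. Disjointness of supports gives $B(\eta_+v^+,\eta_-v^-)=0$. Let $(\eta,w)$ be either of the pairs $(\eta_\pm,v^\pm)$. Since $-\Delta v_i+a^2r^{-2}v_i=q_iv_i$, integration by parts gives, for Lipschitz $\xi$ with compact support,
\begin{equation}\label{parts}
B(w,\xi)=-a^2\int\frac{w\cdot\xi}{r^2}\,d\mu-\sum_\rho\rho^{n-1}|v_i'(\rho)|\,\xi_i(\rho).
\end{equation}
Here $\rho$ runs over the positive zeros of the components of $v$, and $i$ is the component that vanishes at $\rho$.

The weight $P=r^{n-2}s'^2$ satisfies $rP'\ge2bP$, so $b\int P\eta^2\,dr/r\le-\int P\eta\eta'\,dr$. The Cauchy--Schwarz inequality turns this into the Hardy inequality $b^2\int s'^2\eta^2r^{-2}d\mu\le\int s'^2\eta'^2d\mu$. Take $\xi=\eta^2w$ in \eqref{parts}. By the choice of $\varepsilon$,
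\begin{gather*}
B(\eta w,\eta w)=\int|w|^2\Big(\eta'^2-\frac{a^2\eta^2}{r^2}\Big)d\mu\ge cN,\\
\text{where}\quad N=\int s'^2\Big(\eta'^2+\frac{\eta^2}{r^2}\Big)d\mu .
\end{gather*}
Next take $\xi=\eta\psi$. Since $w\cdot\psi=0$,
$$B(\eta w,\psi)=-2\int\eta'\,w'\cdot\psi\,d\mu-\sum_\rho\rho^{n-1}|v_i'(\rho)|\,\eta(\rho)\psi_i(\rho).$$
From $w=s'\dot U^\pm$ and $\dot U^\pm\cdot\psi=0$ we get $|w'\cdot\psi|\le Cs'^2|\psi|$. We also have $|v_i'(\rho)|\le C\rho^{2\delta-2}$.

The points $\rho$ stay away from $0$, and consecutive ones are at distance comparable to $\rho^{1-\delta}$. We apply the elementary inequality
$$|y(\rho)|^2\le2\int_\rho^{\rho+\ell}\big(\ell^{-1}|y|^2+\ell|y'|^2\big)dr$$
to $\eta$ with $\ell=c\rho^{1-\delta}$, and to $\psi$ with $\ell=\theta\rho^{1-3\delta}$, where $\theta>0$ is small. This yields
$$\sum_\rho\rho^{n+\delta-4}\eta(\rho)^2\le CN,\qquad\sum_\rho\rho^{n+3\delta-2}|\psi(\rho)|^2\le CJ,$$
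where $C$ is independent of $\theta$ and
$$J=\int\big(\theta|\psi'|^2+\theta^{-1}(1+r)^{6\delta-2}|\psi|^2\big)d\mu .$$
Hence $|B(\eta w,\psi)|\le C\sqrt{NJ}$. Young's inequality and the bound on $q_i$ now give $B(\phi,\phi)\ge\int|\psi'|^2d\mu-CJ$. Choosing $\theta\le1/C$ and then $M\ge C/\theta$ proves \eqref{form}.

\smallskip
\emph{Step 5: the positive solution.} By density, the form on the left of \eqref{form} is nonnegative on the radial functions in $H_0^1(B_R)$, for every $R$. It is positive definite there, because a null vector extended by zero would solve the linear ordinary differential system on a larger ball, and so vanish. Thus $-\Delta\zeta^R=A\zeta^R$ has a radial solution in $B_R$ with boundary value $\mathbf 1$. Testing with $(\zeta^R)^-$ and using $A_{ij}\ge0$ for $i\ne j$ shows that $\zeta^R\ge0$.

A regular radial solution is determined by its value at the origin and depends linearly on it. So $\zeta^R/|\zeta^R(0)|$ converges, along a sequence $R\to\infty$, to a nonzero entire solution $\zeta\ge0$. By the strong maximum principle, each $\zeta_i$ is positive or identically zero. If $\zeta_i\equiv0$, then $\sum_{j\neq i}A_{ij}\zeta_j\equiv0$. This is impossible, since some $\zeta_j$ is positive and $A_{ij}$ is positive somewhere. Hence $u$ is stable.
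\end{proof}

\begin{remark}
As in Definition \ref{stable}, the sign condition in this example concerns the off-diagonal entries of $DH$ along the solution. We make no claim about the narrower classes in which it is imposed on all of $\R^m$, or on the diagonal entries as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69--94.

\bibitem{CC1} X. Cabr\'e, A. Capella, \emph{On the stability of radial solutions of semilinear elliptic equations in all of $\R^n$}, C. R. Math. Acad. Sci. Paris 338 (2004), 769--774.

\bibitem{CC2} X. Cabr\'e, A. Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. 238 (2006), 709--733.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

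\bibitem{CF} C. Cowan, M. Fazly, \emph{Regularity of the extremal solutions associated to elliptic systems}, J. Differential Equations 257 (2014).

\bibitem{F} M. Fazly, \emph{Rigidity results for stable solutions of symmetric systems}, arXiv:1410.1831.

\bibitem{F2} M. Fazly, \emph{Entire solutions of quasilinear symmetric systems}, arXiv:1506.02731.

\bibitem{FG} M. Fazly, N. Ghoussoub, \emph{De Giorgi type results for elliptic systems}, arXiv:1203.6114.

\bibitem{Fr} R. Froese, \emph{Liouville's theorem in the radially symmetric case}, preprint, University of British Columbia, 2003.

\bibitem{V1} S. Villegas, \emph{Asymptotic behavior of stable radial solutions of semilinear elliptic equations in $\R^N$}, J. Math. Pures Appl. 88 (2007), 241--250.

\bibitem{V2} S. Villegas, \emph{Sharp estimates for semi-stable radial solutions of semilinear elliptic equations}, arXiv:0906.1443.

\bibitem{V3} S. Villegas, \emph{Dichotomy of stable radial solutions of $-\Delta u=f(u)$ outside a ball}, arXiv:1404.1722.

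\bibitem{W} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}

\end{document}
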